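\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\bM{{\mathbb M}}\def\bO{{\mathbb O}}
\def\gM{{\mathfrak M}}\def\gA{{\mathfrak A}}\def\gB{{\mathfrak B}}
\def\gR{{\mathfrak R}}\def\gW{{\mathfrak W}}\def\gN{{\mathfrak N}}\def\gC{{\mathfrak C}}
\def\sH{{\mathsf H}}\def\sK{{\mathsf K}}\def\cA{{\cal A}}
\def\sa{_{\rm sa}}
\def\Vp{\overline{V}_{+}}\def\Vm{\overline{V}_{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\noindent{\large\bf Quantum fields in Jordan algebras: How the complex structure emerges in every spacetime region}

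\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}. Jordan, von Neumann and Wigner proposed to base quantum theory on the commutative product of observables alone. Their framework allows real, complex, quaternionic and octonionic theories. Moretti and Oppio showed that Poincar\'e symmetry reduces the real and quaternionic descriptions of one elementary particle to the complex one. We study arbitrary local field theories, assuming neither a Hilbert space nor an associative product.
In the first part we consider a local, translation covariant net of Jordan algebras on Minkowski spacetime of dimension at least three, in a pure phase whose vacuum fluctuations carry no spacelike momentum. We prove that the algebra of \emph{every bounded region, however small}, is the selfadjoint part of a complex von Neumann algebra. The imaginary unit is the product of three observables of the region, and it is the same for all regions. Local tomography, the usual postulate for excluding real and quaternionic theories, follows as a corollary. So does the existence of a complex structure in every representation, whatever its energy spectrum or gauge group.
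In the second part we use this localization to leave flat spacetime. A locally covariant Jordan theory with such a vacuum on Minkowski spacetime is complex on every globally hyperbolic spacetime, with or without symmetries, and its complex structure is unique up to sign.}

\tableofcontents

\section{Introduction}

\subsection{The formulations permitted by the Jordan framework}
The product of two observables is not in general an observable, whereas the square of an observable is. Jordan, von Neumann and Wigner \cite{JNW} therefore retained only the product $a\circ b=\frac12((a+b)^2-a^2-b^2)$. The infinite-dimensional form of their proposal is the theory of JB- and JBW-algebras \cite{ASS,HS}. It includes the three Hilbert space formulations of Sol\`er's theorem \cite{Soler}, the selfadjoint parts of real and complex von Neumann algebras of every type, the spin factors and the exceptional algebra $H_3(\bO)$. Physics uses only selfadjoint parts of complex algebras, and one would like to know why.

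Several further postulates are known to select that case: an orientation in the sense of Connes \cite{Connes}, a correspondence between observables and generators of symmetries \cite{AS}, or a suitable tensor product \cite{HO}. In operational reconstructions the customary postulate is \emph{local tomography}, which says that a joint state is fixed by the correlations of separate measurements \cite{Hardy,BW}. These postulates describe what is special about complex theories, but they are not derived from other physical laws.

St\"uckelberg \cite{St} tried such a derivation from the uncertainty principle. Moretti and Oppio \cite{MO1,MO2} obtained a rigorous one from relativity: an irreducible real or quaternionic representation of the Poincar\'e group with non-negative squared mass has an invariant complex structure, unique up to sign. Their observables are generated by the representation, so the result concerns a single particle. They point out that local algebras of quantum fields lie outside Sol\`er's scheme, and that their own notion of elementary system excludes non-Abelian gauge groups. Their argument also needs exact Poincar\'e symmetry, which a curved spacetime does not have.

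\subsection{Global and local complex structures}\label{secgloloc}
For an extended system, the statement that the theory is complex can mean two different things. Take an infinite chain whose finite pieces have the real symmetric matrices on $(\bR^2)^{\otimes n}$ as observables. Represent it in the state with all spins along the $y$ axis. The real matrices $i\sigma_y^{(k)}$ converge weakly to $iI$ as $k\to\infty$, and the weak closure of the observables is the selfadjoint part of a complex algebra. Nevertheless every finite piece is still a real theory, and local tomography fails. The imaginary unit is only an order parameter of the chosen state.

A shared reference of this kind is what allows real theories to imitate complex ones \cite{MMG}. Its availability is at the centre of the discussion on whether real quantum theory can be falsified \cite{Renou,HW}; see \cite{AV} for a recent real formulation of field theory. A complex structure on the global Hilbert space thus leaves open whether the physics inside a laboratory is complex. That is the question addressed here.

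\subsection{Main results and structure of this work}
We consider a net $O\mapsto\gM(O)$ of JBW-algebras on Minkowski spacetime, with locality, translation covariance and an invariant state. The only dynamical hypothesis is that the fluctuations of this state have no spacelike Fourier component. This is the analogue of the condition $M^2\geq0$ of \cite{MO1}, and it does not refer to the sign of the energy.

Theorem \ref{main1} proves that such a net is the selfadjoint part of a complex Haag--Kastler net with positive energy, \emph{region by region}. Each $\gM(O)$ contains three observables whose product is the imaginary unit. Hence the phenomenon of Section \ref{secgloloc} cannot occur in a relativistic vacuum. Corollary \ref{corloc} derives local tomography, the correspondence between observables and generators, and a complex structure in all representations. Theorem \ref{main2} carries the result to all globally hyperbolic spacetimes.

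The proof has a global and a local step. The global step combines the structure theory of Jordan factors with classical arguments on the additivity of the energy-momentum spectrum \cite{Wi} and on irreducibility \cite{Araki}. The main point is the local step, Lemma \ref{key}. If a local algebra were not complex, it would commute with an antilinear operator. Such an operator turns a matrix element of a \emph{commutator} into a matrix element of a \emph{single ordered product}. The first vanishes at spacelike separation and the second is the boundary value of a holomorphic function, so both vanish identically. The tools used here are due to Reeh and Schlieder \cite{RS} and to Borchers \cite{Bo}. The passage to curved spacetimes adapts the deformation method of \cite{FNW}, as applied to locally covariant theories in \cite{Verch,Fewster}.

Section \ref{secJ} collects the algebraic facts we need. Section \ref{secM} treats Minkowski spacetime and Section \ref{secC} treats curved spacetimes. A geometric lemma is proved in the appendix.

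\section{Jordan operator algebras and technical results}\label{secJ}

\subsection{JB- and JBW-algebras}
A {\bf JB-algebra} is a real Jordan algebra with a complete norm satisfying $\|a\circ b\|\le\|a\|\|b\|$, $\|a^2\|=\|a\|^2$ and $\|a^2\|\le\|a^2+b^2\|$. All algebras, subalgebras and homomorphisms are taken to be unital. A {\bf JBW-algebra} is a JB-algebra which is a dual Banach space. Its product is separately weak$^*$ continuous, it contains the spectral projections of its elements, and isomorphisms between such algebras are weak$^*$ continuous. Weak$^*$ continuous maps are called {\bf normal}.

Elements $a,b$ are {\bf compatible} if $a\circ(b\circ c)=b\circ(a\circ c)$ for all $c$. The {\bf centre} consists of the elements compatible with everything. A JBW-algebra with centre $\bR1$ is a {\bf factor}; it has no non-trivial weak$^*$ closed ideal. A {\bf JW-algebra} is a $\sigma$-weakly closed Jordan algebra of selfadjoint operators on a complex Hilbert space, with $a\circ b=\frac12(ab+ba)$. It is {\bf reversible} if it contains $a_1\cdots a_n+a_n\cdots a_1$ whenever it contains $a_1,\dots,a_n$.

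We use the following known results. See \cite[Sections 5.3, 7.1, 7.2]{HS}, and also \cite{vdW} for (b).

\begin{proposition}\label{facts}$\null$\\
{\bf (a)} A JBW factor is isomorphic either to $H_3(\bO)$ or to a JW-algebra. A JB-algebra with no homomorphism onto $H_3(\bO)$ has a faithful representation by selfadjoint operators. The algebra $H_3(\bO)$ contains at most three non-zero pairwise orthogonal projections.\\
{\bf (b)} Compatible elements generate an associative subalgebra. In a JW-algebra, two elements are compatible if and only if they commute.\\
{\bf (c)} A JBW-algebra or a von Neumann algebra of type $I_n$, $n<\infty$, contains at most $n$ pairwise orthogonal projections with central support $1$.\\
{\bf (d)} A JW-algebra with no direct summand of type $I_2$ is reversible.\\
{\bf (e)} Every JW-algebra $\gM$ embeds, as a JW-algebra, in a von Neumann algebra $\gW$ which it generates and which has the following properties. Each automorphism of $\gM$ extends uniquely to a $^*$-automorphism of $\gW$. There is a complex linear involutive $^*$-antiautomorphism $\Phi$ of $\gW$ fixing $\gM$ pointwise.
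\end{proposition}

Scalar products $(\cdot|\cdot)$ are linear in the right entry. A {\bf complex structure} on a real Hilbert space $\sK$ is an operator $J$ with $J^*=-J$ and $J^2=-I$. It makes $\sK$ a complex Hilbert space $\sK_J$. We also use the real double commutant theorem \cite{Li}: the $\sigma$-weak closure of a unital real $^*$-algebra on $\sK$ is its double commutant in $\gB(\sK)$.

\subsection{Extension of Jordan representations}
A {\bf real representation} of a JB-algebra is a Jordan homomorphism into the bounded selfadjoint operators of a real Hilbert space. Complex and quaternionic representations are included, by restriction of scalars.

\begin{lemma}\label{extension}
Let $\gC$ be a complex $C^*$-algebra containing a unital copy of $M_2(\bC)$, and let $\psi$ be a real representation of $\gC\sa$ on $\sK$. Then $\psi$ extends uniquely to a real linear $^*$-homomorphism $\rho:\gC\to\gB(\sK)$. The operator $J:=\rho(i1)$ is a complex structure commuting with the range of $\psi$. For the Pauli matrices $\sigma_k$ of \emph{any} unital copy of $M_2(\bC)$ in $\gC$,
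\begin{equation}\label{pauli}
J=\psi(\sigma_1)\psi(\sigma_2)\psi(\sigma_3)\:.
\end{equation}
If $\psi$ is faithful, $\rho$ is isometric.
\end{lemma}

\begin{proof}
Complexify $\sK$ and extend $\psi$ complex linearly to $\gC$. The algebra $\gC$ is a ring of $2\times2$ matrices, and every Jordan homomorphism of such a ring is the sum of a homomorphism and an antihomomorphism \cite{JR}. Thus there is a projection $g$, commuting with the range of $\psi$, such that $g\psi$ preserves products and $(I-g)\psi$ reverses them. The map
$$\rho(X):=g\psi(X)+(I-g)\psi(X^*)$$
is a real linear $^*$-homomorphism which agrees with $\psi$ on $\gC\sa$. Since $\sigma_1\sigma_2\sigma_3=i1$, every such extension satisfies (\ref{pauli}) and $\rho(a+ib)=\psi(a)+J\psi(b)$ for $a,b\in\gC\sa$. This proves uniqueness and shows that $\sK$ is invariant. The stated properties of $J$ follow from those of $i1$. Finally, a faithful $\psi$ is isometric on $\gC\sa$, and $\|\rho(X)\|^2=\|\psi(X^*X)\|$.
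\end{proof}

\section{Jordan field theories in Minkowski spacetime: Emergence of a local complex structure}\label{secM}

\subsection{Jordan field theories}
Let $\bM=\bR^d$ be Minkowski spacetime, with $d\geq3$ and signature $(+,-,\dots,-)$. The closed forward and backward light cones are $\Vp$ and $\Vm$. A {\bf region} is a non-empty bounded open set. We write $O_1\Subset O$ if the closure of $O_1$ lies in $O$.

\begin{definition}\label{defJFT}
A {\bf Jordan field theory} consists of a JBW factor $\gM$ with the following structure.

(J1) To each region $O$ is assigned a weak$^*$ closed subalgebra $\gM(O)\neq\bR1$, increasing with $O$. The elements of these subalgebras, called {\bf local}, are weak$^*$ dense in $\gM$.

(J2) Elements of $\gM(O_1)$ and $\gM(O_2)$ are compatible if $O_1$ and $O_2$ are spacelike separated.

(J3) The translation group acts by automorphisms $\alpha_x$, with $\alpha_x(\gM(O))=\gM(O+x)$, and $x\mapsto\alpha_x(a)$ is weak$^*$ continuous for every $a\in\gM$.

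(J4) There is a normal translation invariant state $\omega$, the {\bf vacuum}.
\end{definition}

That $\gM$ is a factor means that we consider a pure phase. The local algebras are not assumed to be factors.

The form $\omega(a\circ b)$ is positive semidefinite and invariant. By Bochner's theorem there is, for each $a\in\gM$, a finite positive measure $\nu_a$ with
$$\omega(a\circ\alpha_x(a))=\int e^{ip\cdot x}\,d\nu_a(p)\:.$$

\begin{definition}
The {\bf fluctuation spectrum} $\Sigma$ is the closure of the union of the supports of all $\nu_a$. The theory is {\bf stable} if $\Sigma$ contains no spacelike vector.
\end{definition}

The set $\Sigma$ is always symmetric under $p\mapsto-p$. The selfadjoint part of an irreducible complex vacuum net with positive energy and non-trivial local algebras is a stable Jordan field theory. We shall prove that there are no others.

\subsection{Emergence of the complex structure in every region}

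\begin{theorem}\label{main1}
Consider a stable Jordan field theory. There are a complex Hilbert space $\sH$ and a Jordan isomorphism $\pi$ of $\gM$ onto $\gB(\sH)\sa$ with the following properties, where $\gA(O):=\pi(\gM(O))''$.

\medskip\noindent
{\bf (a)} There are a unit vector $\Omega$ and a strongly continuous unitary representation $U(x)=e^{iP\cdot x}$ with spectrum in $\Vp$, such that
$$\omega(a)=(\Omega|\pi(a)\Omega)\:,\qquad \pi(\alpha_x(a))=U(x)\pi(a)U(x)^*\:.$$
The invariant vectors are the multiples of $\Omega$. The algebras $\gA(O)$ of spacelike separated regions commute. These data are unique up to unitary equivalence.

\medskip\noindent
{\bf (b)} For every region $O$,
$$\pi(\gM(O))=\gA(O)\sa\:.$$

\noindent
{\bf (c)} Every $\gA(O)$ contains a unital copy of $M_4(\bC)$. In particular every $\gM(O)$ contains observables $\sigma_1,\sigma_2,\sigma_3$ with $\sigma_k^2=1$ and $\pi(\sigma_1)\pi(\sigma_2)\pi(\sigma_3)=iI$.
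\end{theorem}

We prove (a) in Section \ref{secglobal}, and (b) and (c) in Section \ref{seclocal}.

\subsection{The vacuum representation}\label{secglobal}
Stability is not used in the next two lemmas.

\begin{lemma}\label{cluster}
Consider a Jordan field theory.\\
{\bf (a)} If $a$ is local and $n$ is spacelike, $\alpha_{sn}(a)\to\omega(a)1$ weak$^*$ as $s\to\infty$.\\
{\bf (b)} There is a local projection $e$ with $0<\omega(e)<1$.\\
{\bf (c)} $\gM$ is isomorphic to a JW-algebra and is not of type $I_2$.
\end{lemma}

\begin{proof}
(a) A weak$^*$ cluster point is compatible with every local element by (J2), hence with all of $\gM$. It is therefore a multiple of $1$, and invariance of $\omega$ fixes the coefficient.

(b) Otherwise every local $a$ has a sharp value in $\omega$, so $\omega(a^2)=\omega(a)^2$. By polarization and density $\omega$ is a normal homomorphism. Its kernel is a weak$^*$ closed ideal of a factor, so $\gM=\bR1$, against (J1).

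(c) For large $s$ the projections $e$ and $e':=\alpha_{sn}(e)$ are compatible. Hence the four products of $e$ or $1-e$ with $e'$ or $1-e'$ are pairwise orthogonal projections. By (a) and (b) their expectation values have positive limits. Now apply Proposition \ref{facts}(a),(c).
\end{proof}

Let $\gW$ and $\Phi$ be as in Proposition \ref{facts}(e). The extensions of the $\alpha_x$ form a group and commute with $\Phi$. The antiautomorphism $\Phi$ reverses words in elements of $\gM$, and $\gM$ is reversible. By $\sigma$-weak continuity, $X+\Phi(X)\in\gM$ for every selfadjoint $X\in\gW$. Hence
$$\varphi(X):=\omega\big(\tfrac12(X+\Phi(X))\big)\:,\qquad X\in\gW\sa\:,$$
defines a normal state on $\gW$ which extends $\omega$ and is invariant under $\Phi$ and under translations.

Let $z\neq0,1$ be a central projection of $\gW$. Then $z\Phi(z)$ and $z+\Phi(z)$ lie in the centre of $\gM$, so they are scalars. This forces $\Phi(z)=1-z$. As $\Phi$ preserves order, no such projection can strictly dominate another. So the centre of $\gW$ has dimension one or two.

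Fix a minimal central projection $z$, with $z=1$ if $\gW$ is a factor. It is translation invariant, because $\bR^d$ has no subgroup of index two. The state $\varphi_z:=\varphi(z\,\cdot\,)/\varphi(z)$ is normal and translation invariant. It extends $\omega$, since $\varphi(za)=\varphi(\Phi(z)a)$ for $a\in\gM$.

Let $(\sH,\pi,\Omega)$ be the GNS triple of $\varphi_z$, and let $U$ implement the translations with $U(x)\Omega=\Omega$. The algebra $\gN:=\pi(\gW)\cong z\gW$ is a factor generated by the algebras $\gA(O):=\pi(\gM(O))''$. These commute at spacelike separation by Proposition \ref{facts}(b). For $a\in\gM$, both $\pi(\alpha_x(a))$ and its square are weakly continuous in $x$, so $\pi(\alpha_x(a))$ is strongly continuous. The same holds for products of such operators, and therefore $U$ is strongly continuous. Write $A(x):=U(x)AU(x)^*$. The proof of Lemma \ref{cluster}(a), applied to the factor $\gN$, gives
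\begin{equation}\label{clusterN}
A(sn)\to(\Omega|A\Omega)I\quad\mbox{weakly as $s\to\infty$, for $A\in\gA(O)$ and $n$ spacelike.}
\end{equation}
In particular the invariant vectors are the multiples of $\Omega$.

For $a\in\gM$ let $m_a$ be the spectral measure of $P$ in the vector $\pi(a)\Omega$, so that
$$\varphi_z(a\,\alpha_x(a))=\int e^{ip\cdot x}\,dm_a(p)\:.$$
Let $S$ be the closure of the union of the supports of all $m_a$. Local elements suffice to define $S$: their vectors $\pi(a)\Omega$ form a real subspace which is weakly dense, hence norm dense, in $\pi(\gM)\Omega$.

\begin{lemma}\label{semigroup}$\null$\\
{\bf (a)} $\Sigma=S\cup(-S)$ and $S+S\subset S$.\\
{\bf (b)} $S$ is not contained in a line through the origin.\\
{\bf (c)} If $z=1$, then $S=-S$. If $z\neq1$, then $\pi$ maps $\gM$ isomorphically onto $\gN\sa$, and replacing $z$ by $1-z$ changes $S$ into $-S$.
\end{lemma}

\begin{proof}
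(a) The first identity holds because $\omega(a\circ\alpha_x(a))$ is the real part of $\varphi_z(a\,\alpha_x(a))$. Let $a,b$ be local and $n$ spacelike. For large $s$ the product $c_s:=a\,\alpha_{sn}(b)$ is a Jordan product, so it lies in $\gM$. For fixed $x$ and large $s$, locality and (\ref{clusterN}) give
$$\varphi_z(c_s\,\alpha_x(c_s))=\varphi_z\big(a\,\alpha_x(a)\,\alpha_{sn}(b\,\alpha_x(b))\big)\longrightarrow\varphi_z(a\,\alpha_x(a))\,\varphi_z(b\,\alpha_x(b))\:.$$
By L\'evy's continuity theorem $m_{c_s}\to m_a*m_b$ weakly. So this convolution is supported in $S$, and the sum of the supports of $m_a$ and $m_b$ lies in $S$.

(b) Suppose it is. Since $d\geq3$, some spacelike $n$ is orthogonal to that line. Then $U(sn)\pi(e)\Omega=\pi(e)\Omega$ for the projection $e$ of Lemma \ref{cluster}(b). Now (\ref{clusterN}) gives $\omega(e)=\omega(e)^2$, a contradiction.

(c) Invariance of $\varphi$ under $\Phi$ gives $\varphi_{\Phi(z)}(a\,\alpha_x(a))=\varphi_z(\alpha_x(a)\,a)$. So replacing $z$ by $\Phi(z)$ reflects each $m_a$, which proves both assertions on $S$. Let $z\neq1$. For $X\in\gW\sa$ the element $zX+\Phi(zX)$ of $\gM$ has the same image under $\pi$ as $X$. If $a\in\gM$ and $\pi(a)=0$, then $za=0$, and $a=za+\Phi(za)=0$.
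\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
By stability, $S\subset\Vp\cup\Vm$. Suppose $S$ contains non-zero vectors $p\in\Vp$ and $q\in\Vm$. If they are linearly independent, the segment joining them avoids the origin and so contains a spacelike vector. Then $kp+lq$ is spacelike for some positive integers $k,l$, against Lemma \ref{semigroup}(a). So all such pairs are linearly dependent, and $S$ lies in a line, against Lemma \ref{semigroup}(b).

Thus $S\neq\{0\}$ lies in one of the two cones. By Lemma \ref{semigroup}(c), $z\neq1$, $\pi(\gM)=\gN\sa$, and we may choose $z$ so that $S\subset\Vp$. Since $\gN\Omega$ is dense, $S$ is the spectrum of $U$.

For $T\in\gN'$ and $A\in\gN$ we have
$$(T^*\Omega|U(x)A\Omega)=(A^*\Omega|U(-x)T\Omega)\:.$$
This function is the Fourier transform of a measure supported in $\Vp\cap\Vm=\{0\}$, so it is constant. Hence $T^*\Omega$ is invariant, and therefore a multiple of $\Omega$. As $\Omega$ separates $\gN'$, the operator $T$ is a scalar. Thus $\gN=\gB(\sH)$.

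For uniqueness, let $(\sH',\pi',\Omega',U')$ have the same properties. The Jordan isomorphism $\pi'\pi^{-1}$ is implemented by a unitary or antiunitary operator $T$ \cite{Kadison}, which we can normalize by $T\Omega=\Omega'$. Then $TU(x)T^{-1}=U'(x)$, because both sides implement the same automorphism and fix $\Omega'$. An antiunitary $T$ would put the spectrum of $U'$ in $\Vm$ as well as in $\Vp$, which is impossible.
\end{proof}

\subsection{The local algebras}\label{seclocal}
We now identify $\gM$ with $\gB(\sH)\sa$. Each $\gM(O)$ is then a JW-algebra which generates $\gA(O)$. So far it might be much smaller than $\gA(O)\sa$, as in the chain of Section \ref{secgloloc}.

We need two classical consequences of the positivity of the energy.

\medskip\noindent
(RS) \cite{RS} If $x\mapsto(\xi|U(x)\eta)$ vanishes on a non-empty open set, it vanishes identically.

\medskip\noindent
(B) \cite[Theorem III.1]{Bo} Let $E,F$ be projections and put $E_t:=e^{itP_0}Ee^{-itP_0}$, where $P_0\geq0$. If $EF=0$ and $[E_t,F]=0$ for all small $t$, then $E_tF=0$ for all $t$.

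\begin{lemma}\label{standard}
Let $O$ be a region.\\
{\bf (a)} $\Omega$ is cyclic for $\gA(O)'$, hence separating for $\gA(O)$.\\
{\bf (b)} If $E,F\in\gA(O)$ are non-zero projections and $[E_t,F]=0$ for all small $t$, then $EF\neq0$.\\
{\bf (c)} If $O_1\Subset O$, $0\neq A\in\gA(O_1)$ and $Z\neq0$ is a central projection of $\gA(O)$, then $ZA\neq0$.\\
{\bf (d)} $\gM(O)$ contains two operators which do not commute.\\
{\bf (e)} Neither $\gM(O)$ nor $\gA(O)$ has a direct summand of type $I_n$ with $n<\infty$.
\end{lemma}

\begin{proof}
(a) If $A$ belongs to some local algebra, $A(x)\in\gA(O)'$ for $x$ in a non-empty open set. By (RS), a vector orthogonal to $\gA(O)'\Omega$ is orthogonal to all such $A\Omega$, and these are dense.

(b) If $EF=0$, then $(\Omega|E_tF\Omega)=0$ for all $t$ by (B). The kernel of $P_0$ is $\bC\Omega$, because the spectrum lies in $\Vp$. Averaging over $t$ gives $(\Omega|E\Omega)(\Omega|F\Omega)=0$, against (a).

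(c) Apply (b) to the range projection of $A$ and to $Z$.

(d) Take $O_1\Subset O$ and a projection $E\neq0,I$ in $\gM(O_1)$. By (b) with $F=I-E$, there are arbitrarily small $t$ with $[E_t,E]\neq0$.

(e) Take $O_1\Subset O$ and $n+1$ regions in $O_1$ with mutually spacelike separated closures. In their Jordan algebras choose projections $e_1,\dots,e_{n+1}$ different from $0$ and $I$. The operators $e_1\cdots e_{k-1}(I-e_k)$, $1\le k\le n+1$, are pairwise orthogonal projections in $\gM(O_1)$. They are non-zero by repeated use of (b). By (c) they have central support $I$ in $\gA(O)$. They also have central support $I$ in $\gM(O)$, whose centre lies in that of $\gA(O)$. Apply Proposition \ref{facts}(c).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
A bounded antilinear operator $V$ on $\sH$ which commutes with $\gM(O)$, for some region $O$, is zero.
\end{lemma}

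\begin{proof}
{\em First part: a commutator becomes an ordered product}. Define the antilinear adjoint by $(\xi|V\eta)=(\eta|V^*\xi)$. For $a,b\in\gM(O)$,
$$(V\Omega|ba\,\Omega)=(ab\,V\Omega|\Omega)=(Vab\,\Omega|\Omega)=(V^*\Omega|ab\,\Omega)\:.$$
Consequently, with $\chi:=V\Omega-V^*\Omega$,
\begin{equation}\label{trick}
(V\Omega\,|\,[a,b]\,\Omega)=(\chi\,|\,ab\,\Omega)\qquad\mbox{for all }a,b\in\gM(O)\:.
\end{equation}

{\em Second part: both sides vanish}. Choose a region $O_1\Subset O$ and a vector $x_0$ such that $O_1+x_0\Subset O$ and the closures of $O_1$ and $O_1+x_0$ are spacelike separated. For $a,b\in\gM(O_1)$ put
$$f(x,u):=(\chi\,|\,a(x)b(x+u)\Omega)=(\chi\,|\,U(x)\,a\,U(u)\,b\,\Omega)\:.$$
For $(x,u)$ near $(x_0,-x_0)$, the operators $a(x)$ and $b(x+u)$ belong to $\gM(O)$ and commute. There $f=0$ by (\ref{trick}). Applying (RS) first in $x$ and then in $u$, we find that $f$ vanishes identically. At $x=u=0$, identity (\ref{trick}) now gives
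\begin{equation}\label{vanish}
(V\Omega\,|\,[a,b]\,\Omega)=0\qquad\mbox{for all }a,b\in\gM(O_1)\:.
\end{equation}

{\em Third part: conclusion}. If $C,C'\in\gA(O)'$, the operator $CVC'$ is again antilinear and commutes with $\gM(O)$. So (\ref{vanish}) holds with $CVC'$ in place of $V$. Since $\gA(O)'\Omega$ is dense, $[a,b]\Omega$ is orthogonal to the closed span of all vectors $CV\xi$ with $C\in\gA(O)'$ and $\xi\in\sH$.

This subspace is invariant under $\gA(O)'$ and under $\gM(O)$. Its projection $Z$ is therefore central in $\gA(O)$. From $Z[a,b]\Omega=0$ and Lemma \ref{standard}(a) we obtain $Z[a,b]=0$. By Lemma \ref{standard}(d) we can choose $a,b\in\gM(O_1)$ with $[a,b]\neq0$. Then Lemma \ref{standard}(c) gives $Z=0$, and hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b) and (c)]
(b) Regard $\sH$ as a real Hilbert space. Let $\gR(O)$ be the $\sigma$-weak closure of the real algebra generated by $\gM(O)$. A bounded real linear operator commuting with $\gM(O)$ is the sum of a complex linear and an antilinear operator, each commuting with $\gM(O)$. The antilinear part vanishes by Lemma \ref{key}. So $iI$ commutes with the real commutant of $\gM(O)$, and the real double commutant theorem gives $iI\in\gR(O)$. Hence $\gR(O)=\gA(O)$.

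Every $A\in\gA(O)\sa$ is thus a $\sigma$-weak limit of \emph{real} polynomials $p_\lambda$ in elements of $\gM(O)$, and hence also of $\frac12(p_\lambda+p_\lambda^*)$. The algebra $\gM(O)$ is reversible by Lemma \ref{standard}(e) and Proposition \ref{facts}(d). So these selfadjoint parts lie in $\gM(O)$, and $A\in\gM(O)$.

(c) In a von Neumann algebra with no finite type $I$ summand, the identity is a sum of four equivalent orthogonal projections. So $\gA(O)$ contains unital copies of $M_4(\bC)$ and $M_2(\bC)$. The Pauli matrices of the latter belong to $\gM(O)$ by (b).
\end{proof}

\subsection{Consequences and role of the hypotheses}
Let $\gA$ be the norm closure of the union of all $\gA(O)$. It is an irreducible $C^*$-algebra on $\sH$. By Theorem \ref{main1}(b), $\gA\sa$ is the norm closure of the local elements of $\gM$, so it is defined by the Jordan data alone.

\begin{corollary}\label{corloc}
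A stable Jordan field theory has the following properties.

\medskip\noindent
{\bf (a)} {\em Local tomography.} Let $O_1,O_2$ be spacelike separated. A normal state on the JBW-algebra generated by $\gM(O_1)$ and $\gM(O_2)$ is determined by its values on the products $a_1\circ a_2$ with $a_k\in\gM(O_k)$.

\medskip\noindent
{\bf (b)} {\em Observables generate local symmetries.} Each $h\in\gM(O)$ generates a one-parameter group of automorphisms $a\mapsto e^{ith}ae^{-ith}$ of $\gM$. It conserves $h$, preserves $\gM(O')$ for all $O'\supset O$, and fixes the algebras of regions spacelike to $O$ pointwise.

\medskip\noindent
{\bf (c)} {\em All representations are complex.} Let $\psi$ be any real representation of $\gA\sa$ on $\sK$. There is a complex structure $J$ on $\sK$ which commutes with $\psi(\gA\sa)$ and with its commutant, and such that $\psi$ extends to a complex $^*$-representation of $\gA$ on $\sK_J$. For every region $O$, this same $J$ is a product of three elements of $\psi(\gM(O))$.
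\end{corollary}

\begin{proof}
(a) By Theorem \ref{main1}(b), the real span of the products $a_1a_2$ is the selfadjoint part of the complex $^*$-algebra generated by $\gA(O_1)$ and $\gA(O_2)$. It is therefore a Jordan algebra, and it is weak$^*$ dense in the JBW-algebra in question. Item (b) follows from Theorem \ref{main1}(b) and locality. Item (c) is Lemma \ref{extension} combined with Theorem \ref{main1}(c).
\end{proof}

No spectrum condition, covariance or irreducibility is required of $\psi$ in (c). It covers thermal states, charged sectors, and representations whose commutant contains a non-Abelian gauge group or the quaternionic scalars.

Lorentz transformations have played no role so far. When they act, a single hole in the spectrum is enough.

\begin{corollary}\label{corLor}
Suppose that, in a Jordan field theory, $\alpha$ extends to an action of the proper orthochronous Poincar\'e group leaving $\omega$ invariant. Then either $\Sigma=\bR^d$, or the theory is stable and Theorem \ref{main1} applies.
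\end{corollary}

\begin{proof}
Lorentz transformations extend to $\gW$ and preserve $\varphi$. They fix $z$, because the group is generated by one-parameter subgroups. Hence $S$ is Lorentz invariant. If the theory is not stable, $S$ contains a spacelike vector and therefore its orbit. For $d\geq3$ this orbit is connected and symmetric under $p\mapsto-p$. By Lemma \ref{semigroup}(a), $S$ contains the closed subgroup generated by the orbit. The identity component of that subgroup is a non-zero Lorentz invariant subspace, hence all of $\bR^d$.
\end{proof}

\begin{remark}$\null$\\
{\bf (a)} Stability cannot be omitted. Take a complex vacuum net on $\sH$, and its tensor product with the conjugate net on $\sH\otimes\overline{\sH}$. The conjugation $\Theta(\xi\otimes\overline\eta):=\eta\otimes\overline\xi$ commutes with the translations, fixes the vacuum and preserves each local algebra. The selfadjoint elements commuting with $\Theta$ satisfy (J1)--(J4). Their global algebra consists of all bounded selfadjoint operators on the \emph{real} Hilbert space of $\Theta$-invariant vectors.\\
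{\bf (b)} The condition $M^2\geq0$ without a vacuum is not enough either. Let $\sK$ be the real Hilbert space of Majorana solutions of the massive Dirac equation for $d=4$. Let $\sK(O)$ be the closed span of the solutions obtained by applying the causal propagator to real test spinors supported in $O$. These subspaces are orthogonal at spacelike separation. So $\gM(O):=\bR I+\gB(\sK(O))\sa$ satisfies (J1)--(J3), with $\gM=\gB(\sK)\sa$ of real type. This does not conflict with \cite{MO1}, where only the observables generated by the Poincar\'e group are admitted.
\end{remark}

\section{Curved spacetimes: Emergence of the complex structure without symmetries}\label{secC}

\subsection{Locally covariant Jordan theories}
We follow the formulation of general covariance in \cite{BFV}. The objects of the category ${\sf Loc}$ are the connected, oriented, time-oriented, globally hyperbolic spacetimes of dimension $d\geq3$. Its morphisms are the isometric embeddings which preserve both orientations and have causally convex image. A morphism is {\bf Cauchy} if its image contains a Cauchy surface.

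A {\bf domain} of a spacetime $M$ is a non-empty, open, connected, causally convex subset. It is itself an object of ${\sf Loc}$. We call it a {\bf diamond} if it has a smooth spacelike Cauchy surface diffeomorphic to $\bR^{d-1}$. Diamonds form a base of the topology of $M$. Given a functor $\cA$ on ${\sf Loc}$, we denote by $\cA(M;O)$ the image of $\cA(O)$ in $\cA(M)$.

\begin{definition}\label{defLC}
A {\bf stable locally covariant Jordan theory} is a functor $\cA$ from ${\sf Loc}$ to JB-algebras and injective homomorphisms with the following two properties.

(L1) Cauchy morphisms are sent to isomorphisms.

(L2) There is a stable Jordan field theory $\gM$ such that $\cA(\bM)$ is the norm closure of its local elements, and $\gM(O_1)\subset\cA(\bM;O)$ whenever $O_1$ is a region, $O$ is a domain and $O_1\Subset O$.
\end{definition}

Condition (L1) is the time-slice axiom. Condition (L2) concerns Minkowski spacetime only. It asks for a stable vacuum there, and asks that local weak limits of observables count as observables. No state and no symmetry is postulated on any other spacetime.

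\subsection{Emergence of a complex structure, unique up to sign}

\begin{theorem}\label{main2}
Let $\cA$ be a stable locally covariant Jordan theory and let $M$ be any object of ${\sf Loc}$.

\medskip\noindent
{\bf (a)} $\cA(M)$ has a faithful real representation.

\medskip\noindent
{\bf (b)} For every faithful real representation $\psi$ of $\cA(M)$ on a Hilbert space $\sK$, there is a complex structure $J$ on $\sK$ such that, for every diamond $O\subset M$:

(i) $J$ commutes with $\psi(\cA(M;O))$ and is a product of three of its elements;

(ii) $\psi(\cA(M;O))$ is the selfadjoint part of a complex $C^*$-algebra of operators on $\sK_J$.

\medskip\noindent
{\bf (c)} Property (i) determines $J$ up to sign.
\end{theorem}

The geometric input is the following lemma, proved in Appendix \ref{appdef}.

\begin{lemma}\label{deformation}
Let $\cA$ satisfy {\em (L1)}. Let $N$ be a spacetime with a smooth spacelike Cauchy surface diffeomorphic to $\bR^{d-1}$, and let $O_1$ be a domain of $N$. There are an isomorphism $\theta:\cA(\bM)\to\cA(N)$ and a double cone $D\subset\bM$ with $\theta(\cA(\bM;D))\subset\cA(N;O_1)$.
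\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
By (L2) and Theorem \ref{main1} we have $\cA(\bM)=\gA\sa$, where the complex $C^*$-algebra $\gA$ has centre $\bC1$. By Lemma \ref{deformation}, every diamond $O\subset M$ admits an isomorphism $\theta:\gA\sa\to\cA(M;O)$.

(a) It follows that $\cA(M)$ contains a unital copy of the simple Jordan algebra $M_4(\bC)\sa$. Every homomorphism of $\cA(M)$ onto $H_3(\bO)$ would be injective on that copy, and would produce four non-zero orthogonal projections. So Proposition \ref{facts}(a) applies.

(b) For a diamond $O$, let $\gR(O)$ be the real algebra generated by $\psi(\cA(M;O))$. By Lemma \ref{extension}, $\psi\circ\theta$ extends to an isometric real linear $^*$-isomorphism $\rho$ of $\gA$ onto $\gR(O)$. Hence the centre of $\gR(O)$ contains exactly two complex structures, $\pm J_O:=\pm\rho(i1)$. This unordered pair does not depend on $\theta$. Either member has properties (i) and (ii) for the diamond $O$.

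Let $O_1\subset O$ be diamonds. Choose $\theta$ and $D$ by Lemma \ref{deformation}, applied to $N=O$ and $O_1$. Take a region $D_1\Subset D$. By Theorem \ref{main1}(c) and (L2), there are Pauli matrices $\sigma_k\in\gM(D_1)\subset\cA(\bM;D)$. Formula (\ref{pauli}) gives
$$\pm J_O=\psi(\theta(\sigma_1))\,\psi(\theta(\sigma_2))\,\psi(\theta(\sigma_3))\in\gR(O_1)\:.$$
Since $J_O$ commutes with $\gR(O)\supset\gR(O_1)$, it lies in the centre of $\gR(O_1)$. Therefore $J_O=\pm J_{O_1}$.

Two diamonds which intersect contain a common diamond, so they define the same pair $\pm J_O$. The diamonds cover $M$, which is connected. Hence the pair is the same for all diamonds, and we let $J$ be either of its members.

(c) A complex structure satisfying (i) lies in the centre of $\gR(O)$, so it equals $\pm J$.
\end{proof}

\begin{remark}
A complex structure on the global vacuum Hilbert space would not suffice for this argument. The isomorphism $\theta$ transports observables, not the vacuum representation. What is used is that the imaginary unit is a product of observables of an arbitrarily small flat region.
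\end{remark}

\section{Conclusions}
Among Jordan theories in a pure phase, locality, translation covariance and a vacuum without spacelike fluctuations single out the standard complex formalism (Theorem \ref{main1}). They do so inside each bounded region, and not only for the system as a whole. The postulates usually added to obtain complex quantum theory, local tomography and the correspondence between observables and generators, are then consequences of relativity. Because the imaginary unit is local, it is inherited by all representations and, through general covariance, by all globally hyperbolic spacetimes (Theorem \ref{main2}). Exact Poincar\'e symmetry of our own spacetime is therefore not needed to explain it.

Two questions remain. The Jordan product has been assumed throughout, and we do not know whether the same principles constrain more general probabilistic theories. Moreover, Theorem \ref{main2} determines $J$ on each spacetime only up to sign. In Minkowski spacetime the sign is fixed by the positivity of the energy. We expect the time orientation to fix it coherently on all of ${\sf Loc}$, but we have not proved this.

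\appendix
\section{Proof of Lemma \ref{deformation}}\label{appdef}

By \cite{BS}, $N$ is isometric to $\bR\times\bR^{d-1}$ with a metric $g=\beta^2dt^2-h_t$ whose slices $t={\rm const}$ are Cauchy surfaces. We choose the coordinates compatibly with both orientations and so that the origin lies in $O_1$. On the same manifold consider the Minkowski metric $\eta=dt^2-\delta$, and the metric
$$k:=dt^2-\beta^{-2}h_t-\delta\:.$$
A $k$-causal vector is causal for both $g$ and $\eta$.

{\em First part: the interpolating spacetime}. For $\varepsilon>0$ take a smooth partition of unity $\chi_1,\chi_2,\chi_3$ in the variable $t$. We require $\chi_1=1$ for $t\le\varepsilon$, $\chi_1=0$ for $t\geq2\varepsilon$, $\chi_3=0$ for $t\le2\varepsilon$ and $\chi_3=1$ for $t\geq3\varepsilon$. The metric
$$g_\varepsilon:=\chi_1g+\chi_2k+\chi_3\eta$$
is Lorentzian, and $t$ is strictly monotone along its causal curves. A $g_\varepsilon$-causal vector is $g$-causal where $t\le2\varepsilon$, and $\eta$-causal where $t\geq2\varepsilon$.

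Suppose $t$ had a finite limit at one end of an inextendible $g_\varepsilon$-causal curve. That end would be an endless causal curve for $g$ or for $\eta$ with $t$ bounded. This is impossible, because the slices are Cauchy for both metrics. So the slices are Cauchy for $g_\varepsilon$, which defines an object $L$ of ${\sf Loc}$.

With $N_-:=\{t<\varepsilon\}$ and $N_+:=\{t>3\varepsilon\}$, the inclusions
$$N\longleftarrow N_-\longrightarrow L\longleftarrow N_+\longrightarrow\bM$$
are Cauchy morphisms. By (L1) they induce an isomorphism $\theta:\cA(\bM)\to\cA(N)$.

{\em Second part: localization}. Choose $r>0$ such that $\{0\}\times\overline{B_r}\subset O_1$, where $B_r$ is the open coordinate ball, and put $B:=\{0\}\times B_r$. On the compact set $[0,1]\times\overline{B_r}$, the coordinate speeds of $g$-causal and $\eta$-causal curves are bounded by some $v\geq1$. The same bound holds for $g_\varepsilon$, for every $\varepsilon$. Fix $\varepsilon$ with $5\varepsilon<1$ and $5\varepsilon v<r/2$.

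Every past-inextendible $g_\varepsilon$-causal curve starting in $(3\varepsilon,5\varepsilon)\times B_{r/2}$ then meets $B$. So a sufficiently small flat double cone $D$ centred at $(4\varepsilon,0)$ lies in $N_+$ and in the domain of dependence $Q$ of $B$ in $L$.

The metrics $g$ and $g_\varepsilon$ agree on $N_-$. Hence $Q_1:=Q\cap N_-\cap O_1$ is open and causally convex in both $N$ and $L$. It contains $B$ and is contained in $Q$, so $B$ is a Cauchy surface of $Q_1$. In particular $Q_1$ is a domain, and $Q_1\to Q$ is a Cauchy morphism. By (L1),
$$\cA(L;D)\subset\cA(L;Q)=\cA(L;Q_1)\:.$$
Since $D\subset N_+$ and $Q_1\subset N_-$, functoriality gives
$$\theta(\cA(\bM;D))\subset\cA(N;Q_1)\subset\cA(N;O_1)\:.\eqno\square$$

\end{document}
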